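\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amsthm}
\usepackage{times}
\usepackage{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\MN}{{\mathcal N}}
\newcommand{\MF}{{\mathcal F}}
\newcommand{\MI}{{\mathcal I}}

\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\bd}{bd}

\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem*{problem}{Problem}

\title[On spheres touching the wall of a container]
{On spheres touching the wall of a container\\
(a short proof of Sch\"urmann's theorem)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sch\"urmann proved that optimal packings of many equal spheres in a smooth
convex container cannot come from a family of limited complexity. We give a
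short and elementary proof. A nearest point argument shows that such a packing
would touch the wall of the container at bounded intervals. Every tangent
hyperplane would then be spanned by limits of difference vectors of the
packings, and there are only countably many of these limits. The same argument
shows that Kepler's assertion on close packings fails for every convex
container that is not a polytope.
\end{abstract}

\maketitle

\noindent Mathematics Subject Classification: 52C17; 05B40, 52A20

\section{Introduction}

Is a piece of a crystal the best way to fill a large vessel with equal spheres?
Kepler \cite{kepler} claimed that no arrangement puts more spheres into a
container than the close packing does. Sch\"urmann \cite{sch06} disproved this
for smooth containers, as a consequence of a general theorem valid in all
dimensions $d\geq 2$. The purpose of this note is to give a simpler proof of
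that theorem.

Let $B^d$ be the closed unit ball of the Euclidean space $\R^d$. A set
$X\subset\R^d$ whose points have mutual distances at least $1$ is a
{\em packing set}, and $X+\frac12B^d$ is the corresponding packing of spheres.
A {\em convex body} is a compact convex set with interior points.

\begin{problem}
For a convex body $C\subset\R^d$ and $n\in\N$, find the least
$\lambda=\lambda(C,n)>0$ such that $X+\frac12B^d\subset\lambda C$ for some
packing set $X$ of $n$ points.
\end{problem}

A set $X$ realizing this minimum is said to {\em attain} $\lambda(C,n)$. For
various containers in the plane, it was shown in \cite[Theorem 9]{sch02} that
subsets of the hexagonal lattice do not attain $\lambda(C,n)$ when $n$ is
large; related experiments are reported in \cite{lg}. In higher dimensions the
only proof of such a result that we know of is the one in \cite{sch06}.

A boundary point of $C$ is {\em regular} if it lies on just one supporting
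hyperplane. The outer unit normal there is then called a {\em regular normal}.
The body is {\em smooth} if all its boundary points are regular, in which case
every unit vector is a regular normal. A {\em packing lattice} is a subgroup of
$\R^d$ that is a packing set, and a {\em lattice packing set} is an isometric
copy of a subset of a packing lattice. For these sets the result reads as
follows.

\begin{theorem}[{\cite[Theorem 1]{sch06}}]\label{thm:lattice}
For every smooth convex body $C\subset\R^d$, $d\geq2$, there are only finitely
many $n$ such that a lattice packing set attains $\lambda(C,n)$.
\end{theorem}

\section{Families of limited complexity}

For a point $x$ of a packing set $X$, let
\[
\MN_X(x)=\{y\in X: |x-y|=1\}
\]
be its set of {\em neighbors}. Given $\varrho>0$, we call $X$
{\em $\varrho$-nondegenerate} if, for each $x\in X$, every affine subspace that
is spanned by neighbors of $x$ and misses $x$ has distance greater than
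$\varrho$ from $x$. This property passes to subsets and to isometric copies.

\begin{definition}[{\cite[Definition 1]{sch06}}]\label{def:lc}
A family $\MF$ of packing sets in $\R^d$ has {\em limited complexity}, or is an
{\em lc-family}, if the following two conditions hold.
\begin{enumerate}
\item[(i)] For suitable isometries $\MI_X$, each bounded region contains only
finitely many accumulation points of
\[
D=\bigcup_{X\in\MF}\bigl(\MI_X(X)-\MI_X(X)\bigr).
\]
\item[(ii)] For some $\varrho>0$, all members of $\MF$ are
$\varrho$-nondegenerate.
\end{enumerate}
\end{definition}

Both conditions hold if $D$ is finite in every bounded region, because only
finitely many configurations of neighbors then occur, up to isometry. Examples
are the subsets of a fixed packing lattice and the close packings of
Section~\ref{sec:kepler}. All we shall use of (i) is that {\em the closure
$\overline D$ is countable}. Indeed, $D$ has countably many accumulation
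points, and any subset of $\R^d$ has countably many isolated points.

Here is the main theorem.

\begin{theorem}[{\cite[Theorem 2]{sch06}}]\label{thm:main}
For every smooth convex body $C\subset\R^d$, $d\geq2$, and every lc-family
$\MF$ in $\R^d$, there are only finitely many $n$ such that a member of $\MF$
attains $\lambda(C,n)$.
\end{theorem}

We prove both theorems in Section~\ref{sec:proofs}.
Section~\ref{sec:extensions} treats containers that are not smooth, and
Section~\ref{sec:kepler} returns to Kepler.

\section{Proofs}\label{sec:proofs}

{\bf Idea. }
In an optimal packing, take a minimal set $Y$ of centers whose spheres cannot
be freed from each other and from the wall by small displacements. If a point
$p$ is far from $Y$, then the point of $Y$ nearest to $p$ loses all its
neighbors in $Y$ when it moves roughly towards $p$ (step I). So the wall must
obstruct this move (step II). Taking $p$ first inside and then outside the
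container, we find a sphere touching the wall near any prescribed place. Since
the wall of a large container is almost flat, this produces difference vectors
that are almost tangent to it (step III).

Several ingredients come from \cite{sch06}: freeing spheres one at a time, the
role of balls of radius of order $1/\varrho$, and the tension between
condition (i) and boundary contacts at a generic normal. The proof there
constructs a contact-free region by means of limits of ``access cones'', spreads
it through the packing in a suitable order, and treats the boundary points
separately. It also relies on the convergence of the shapes of optimal
packings. None of these four steps is needed here.

Throughout, $\varrho>0$ is fixed and
\[
R=\frac1{2\varrho}.
\]

\medskip

{\bf I. }
The first step is a special case of Hoffman's error bound for linear
inequalities \cite{hoffman}, with an explicit constant. We derive it from the
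decomposition theorem for polyhedra \cite[Chapter 8]{schrijver}: a nonempty
polyhedron $\{w:\langle w,y_i\rangle\leq\beta_i \text{ for all } i\}$ that
contains no line is the sum of the convex hull of its vertices and the cone
$\{c:\langle c,y_i\rangle\leq0 \text{ for all } i\}$.

\begin{proposition}\label{prop:direction}
Let $Y$ be a finite $\varrho$-nondegenerate packing set, let $p\in\R^d$, and
let $x$ be a point of $Y$ nearest to $p$. Then there is a point $p'$ with
$|p-p'|\leq R$ and
\[
\langle p'-x,\,y-x\rangle\leq0\qquad\text{for all } y\in\MN_Y(x).
\]
\end{proposition}

\begin{proof}
We may assume that $x=0$ and that $N=\MN_Y(0)$ is nonempty. Let $E$ be the
linear span of $N$. For $y\in N$, the inequality $|p-y|\geq|p|$ says that
$\langle p,y\rangle\leq\frac12$. So the orthogonal projection of $p$ to $E$
lies in the polyhedron
\[
P=\{w\in E:\langle w,y\rangle\leq\tfrac12\text{ for all }y\in N\},
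\]
which contains no line because $N$ spans $E$. Hence there is a convex
combination $w$ of vertices of $P$ with $\langle p-w,y\rangle\leq0$ for all
$y\in N$.

A vertex $v$ of $P$ satisfies $\langle v,y\rangle=\frac12$ for all $y$ in some
basis of $E$ contained in $N$. The affine hull of this basis is
$\{z\in E:\langle v,z\rangle=\frac12\}$, and its distance from $0$ is
$1/(2|v|)$. By nondegeneracy, $|v|<R$. Thus $|w|\leq R$, and we take $p'=p-w$.
\end{proof}

\medskip

{\bf II. }
Let $X$ attain $\lambda(C,n)$, and put $K=\lambda(C,n)C$. We call $x\in X$ a
{\em wall point} if $x+\frac12B^d$ meets $\bd K$. The set $Y$ below is a variant
of the ``backbone'' that remains of a jammed packing when its movable spheres
are removed repeatedly (see for example \cite{dtsc}).

\begin{proposition}\label{prop:core}
If $X$ is $\varrho$-nondegenerate, then it has a nonempty subset $Y$ with the
following property. Whenever $x$ is a point of $Y$ nearest to some $p\in\R^d$,
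and $|p-x|>R$, then
\begin{enumerate}
\item[(i)] $p+(R+\frac12)B^d\not\subset\interior K$, and
\item[(ii)] $x$ is a wall point.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider the open set $U=\{z: z+\frac12B^d\subset\interior K\}$. Call a subset
of $X$ {\em loose} if arbitrarily small displacements of its points can put them
all into $U$, at mutual distances greater than $1$. The empty set is loose. The
set $X$ is not, since a packing in $\interior K$ fits into a smaller homothetic
copy of $K$. Let $Y$ be a minimal subset of $X$ that is not loose.

Given $p$ and $x$ as in the statement, take $p'$ from
Proposition~\ref{prop:direction}. Then $p'\neq x$, because $|p-x|>R$. Put
$x_t=x+t(p'-x)$. For $t>0$ and $y\in\MN_Y(x)$ we have
\[
|x_t-y|^2=1-2t\langle p'-x,\,y-x\rangle+t^2|p'-x|^2>1 .
\]
So for all small $t>0$, the point $x_t$ has distance greater than $1$ from every
point of $Y\setminus\{x\}$.

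If (i) fails, then $p'\in U$. If (ii) fails, then $x\in U$. In both cases
$x_t\in U$ for all small $t>0$: in the first because $K$ is convex and contains
$x+\frac12B^d$, in the second because $U$ is open. Move $x$ to such an $x_t$,
with $t$ as small as we like. By minimality $Y\setminus\{x\}$ is loose, and the
displacements showing this can be taken so small that all distances to $x_t$
remain greater than $1$. Hence $Y$ is loose, a contradiction.
\end{proof}

\medskip

{\bf III. }
Now we let the container grow. For a sequence $(X_k)$ of packing sets, let $L$
be the set of its {\em limit differences}, that is, of all subsequential limits
of sequences $(z_k)$ with $z_k\in X_k-X_k$.

\begin{proposition}\label{prop:limit}
Let $C\subset\R^d$ be a convex body with a regular normal $u$. Let $X_k$ be
$\varrho$-nondegenerate packing sets attaining $\lambda(C,n_k)$, where
$n_k\to\infty$. Then every point of the hyperplane $u^\perp$ lies within
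distance $8R+2$ of some point of $L\cap u^\perp$. In particular,
$L\cap u^\perp$ spans $u^\perp$.
\end{proposition}

\begin{proof}
After translating $C$ and the sets $X_k$, we may assume that $0$ is a regular
boundary point of $C$ with normal $u$. Put $K_k=\lambda(C,n_k)C$ and
$H=\{z:\langle u,z\rangle<0\}$. The sets $\interior(\lambda C)$ increase with
$\lambda$, and their union is an open convex cone in $H$. This cone is all of
$H$, since separating it from a point of $H$ would give a second outer unit
normal of $C$ at $0$. Comparing volumes shows that $\lambda(C,n_k)\to\infty$.
Therefore
\begin{equation}\label{eq:exhaust}
\text{each compact subset of $H$ lies in $\interior K_k$ for all large $k$.}
\end{equation}

Let $Y_k\subset X_k$ be given by Proposition~\ref{prop:core}. Fix
$z\in u^\perp$ and consider the two points
\[
a=z-(R+1)u,\qquad b=z+Ru .
\]
For large $k$ we have $a+(R+\frac12)B^d\subset\interior K_k$ by
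\eqref{eq:exhaust}. By Proposition~\ref{prop:core}~(i), some point of $Y_k$ lies
within distance $R$ of $a$, hence within $3R+1$ of $b$. Let $x_k$ be a point of
$Y_k$ nearest to $b$. Its sphere lies in $K_k\subset\overline H$, so
$\langle u,x_k\rangle\leq-\frac12$ and $|b-x_k|>R$. By
Proposition~\ref{prop:core}~(ii), $x_k$ is a wall point. Moreover,
\[
|x_k-z|\leq 4R+1\qquad\text{and}\qquad\langle u,x_k\rangle\to-\tfrac12 .
\]
The bound follows from $|x_k-b|\leq3R+1$. If the convergence failed, infinitely
many of the spheres $x_k+\frac12B^d$ would lie in one compact subset of $H$,
which \eqref{eq:exhaust} forbids for wall points.

Let $x_k'$ be the points obtained in the same way for $0$ in place of $z$. A
subsequence of $(x_k-x_k')$ converges, and its limit is a point of
$L\cap u^\perp$ within distance $8R+2$ of $z$.
\end{proof}

\medskip

{\bf Finish. }
Suppose that Theorem~\ref{thm:main} fails. Then there are
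$\varrho$-nondegenerate sets $X_k\in\MF$ attaining $\lambda(C,n_k)$, with
$n_k\to\infty$. Passing to a subsequence, we may assume that the linear parts
$A_k$ of the isometries $\MI_{X_k}$ converge to an orthogonal map $A$. From
$A_k(X_k-X_k)\subset D$ we get
\begin{equation}\label{eq:countable}
L\subset A^{-1}\overline D .
\end{equation}
So $L$ is countable, and only countably many hyperplanes are spanned by vectors
of $L$. But $C$ is smooth, so by Proposition~\ref{prop:limit} every hyperplane
through $0$ is spanned by vectors of $L$. As $d\geq2$, there are uncountably
many of these hyperplanes. This contradiction proves
Theorem~\ref{thm:main}.\qed

\medskip

{\bf Lattice packings. }
To prove Theorem~\ref{thm:lattice}, we check that all lattice packing sets are
$\varrho$-nondegenerate for one $\varrho=\varrho(d)$, and that every sequence of
them has a subsequence for which $L$ is countable. The contradiction just
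obtained then applies unchanged. In contrast to \cite{sch06}, nothing about
densest lattices is needed.

Let $0$ be a point of a lattice packing set, and let neighbors of $0$ span an
affine subspace at distance $h>0$ from $0$. Choose an affine basis
$y_1,\dots,y_m$ of it among these neighbors. These vectors are linearly
independent and generate a packing lattice of rank $m$. Its determinant is
therefore at least $2^{-m}\kappa_m$, where $\kappa_m$ is the volume of $B^m$.
Computed from the basis $y_1,y_2-y_1,\dots,y_m-y_1$ as height times base, the
determinant is at most $2^{m-1}h$. So $h>4^{-m}\kappa_m$, and we can take
$\varrho=\min_{1\leq m\leq d}4^{-m}\kappa_m$.

Next let $(X_k)$ be a sequence of lattice packing sets. Each $X_k-X_k$ lies in a
packing lattice, and we use the standard selection argument. Tile $\R^d$ by a
grid of closed cubes of diameter less than $1$. Each cube contains at most one
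point of $X_k-X_k$. Along a diagonal subsequence, each cube either eventually
contains no such point, or eventually contains one, and these points converge.
A convergent sequence has infinitely many terms in a single cube. So, for this
subsequence, $L$ consists of at most one limit for each cube, and is
countable.\qed

\section{Extensions}\label{sec:extensions}

Proposition~\ref{prop:limit} concerns one regular boundary point at a time, so
it also applies to containers that are not smooth. An extension to further
containers was suggested in \cite[Section 4]{sch06}. We use the fact that almost
every boundary point of a convex body, with respect to surface measure, is
regular \cite[Section 2.2]{schneider}.

\begin{theorem}\label{thm:general}
Let $C\subset\R^d$, $d\geq2$, be any convex body. Suppose that members of an
lc-family attain $\lambda(C,n)$ for infinitely many $n$. Then $C$ has only
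countably many regular normals. If the set $D$ of Definition~\ref{def:lc} is
finite in every bounded region, then $C$ is a polytope.
\end{theorem}

\begin{proof}
Choose $(X_k)$ as in the proof of Theorem~\ref{thm:main}. The first assertion
follows from \eqref{eq:countable} and Proposition~\ref{prop:limit}.

For the second, put $c=8R+2$. The set $L_0=L\cap(2c+1)B^d$ is finite by
\eqref{eq:countable}. For each regular normal $u$, the set $L_0\cap u^\perp$
spans $u^\perp$: otherwise a vector $z\in u^\perp$ of length $c+1$ orthogonal to
this set would violate Proposition~\ref{prop:limit}. So there are finitely many
regular normals. The corresponding supporting halfspaces intersect in a
polyhedron $Q\supset C$. The regular points lie in $\bd Q$ and are dense in
$\bd C$. Hence $\bd C\subset\bd Q$, and so $C=Q$.
\end{proof}

{\em Strictly convex containers. }
In \cite{sch06}, smoothness is also described by differentiability of the
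support function away from $0$. That condition in fact characterizes strict
convexity \cite[Section 1.7]{schneider}. Theorems~\ref{thm:lattice} and
\ref{thm:main} hold under this reading too. Distinct regular points of a
strictly convex body have distinct normals, so there are uncountably many
regular normals, and this is all that the two proofs require of $C$.

\section{Kepler's assertion}\label{sec:kepler}

A {\em close packing} in $\R^3$ is a subset of a stack of hexagonal layers of
spheres, each layer resting in hollows of the one below. The face centered
cubic packing is an example. Let $\Lambda\subset\R^2$ be the hexagonal lattice
of minimum distance $1$. Up to isometry, the centers of any close packing of
spheres of diameter $1$ lie in the discrete group
$\frac13\Lambda\times\sqrt{2/3}\,\Z$. They therefore form an lc-family for which
$D$ is finite in every bounded region. This yields the following statement,
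obtained for smooth containers in \cite[Section 5]{sch06}.

\begin{corollary}
Let $C\subset\R^3$ be a convex body that is not a polytope. Then there are
arbitrarily small $r>0$ for which $C$ holds more spheres of radius $r$ than any
close packing can place in it.
\end{corollary}

\begin{proof}
Let $\lambda=\lambda(C,n)$, and let $m\geq n$ be the largest number of spheres
of diameter $1$ that can be packed into $\lambda C$. Then
$\lambda(C,m)=\lambda$, so every packing of $m$ spheres in $\lambda C$ attains
$\lambda(C,m)$. For large $n$, Theorem~\ref{thm:general} shows that none of them
is a close packing. Rescaling gives the claim for $r=1/(2\lambda(C,n))$, which
tends to $0$.
\end{proof}

It is conjectured in \cite[Section 4]{sch06} that, for certain polytopes,
subsets of the face centered cubic lattice are optimal for infinitely many $n$.
Our argument does not decide this, but it shows that no convex container other
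than a polytope can have this property.

\begin{thebibliography}{DTSC04}

\bibitem[DTSC04]{dtsc}
A.~Donev, S.~Torquato, F.H.~Stillinger and R.~Connelly,
\emph{A linear programming algorithm to test for jamming in hard-sphere
packings}, J. Comput. Phys. \textbf{197} (2004), 139--166.

\bibitem[Hof52]{hoffman}
A.J.~Hoffman, \emph{On approximate solutions of systems of linear
inequalities}, J. Research Nat. Bur. Standards \textbf{49} (1952), 263--265.

\bibitem[Kep11]{kepler}
J.~Kepler, \emph{Strena seu de nive sexangula}, Tampach, Frankfurt, 1611.

\bibitem[LG97]{lg}
B.D.~Lubachevsky and R.L.~Graham, \emph{Curved hexagonal packings of equal
disks in a circle}, Discrete Comput. Geom. \textbf{18} (1997), 179--194.

\bibitem[Sch93]{schneider}
R.~Schneider, \emph{Convex bodies: the Brunn--Minkowski theory}, Cambridge
University Press, Cambridge, 1993.

\bibitem[Sch86]{schrijver}
A.~Schrijver, \emph{Theory of linear and integer programming}, Wiley,
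Chichester, 1986.

\bibitem[Sch02]{sch02}
A.~Sch\"urmann, \emph{On extremal finite packings}, Discrete Comput. Geom.
\textbf{28} (2002), 389--403.

\bibitem[Sch06]{sch06}
A.~Sch\"urmann, \emph{On packing spheres into containers (about Kepler's finite
sphere packing problem)}, Doc. Math. \textbf{11} (2006), 393--406;
arXiv:math/0506200.

\end{thebibliography}

\end{document}
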